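\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\pt}{\partial_t}
\newcommand{\pal}{\partial_\alpha}
\newcommand{\pbe}{\partial_\beta}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Hyperbolic systems with partial diffusion]{The optimal range of regularity for hyperbolic systems with partial diffusion}
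\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem in $\R^d$ for symmetrizable hyperbolic systems with partial diffusion. Adogbo and Danchin solved it for large data in $B^{s+1}_{2,1}\times B^s_{2,1}$ when $s\ge d/2$, and at the critical index $s=d/2-1$ under a list of structure conditions. For bounded data with small jumps, we show that one condition on the matrices is enough: those of the hyperbolic block have to be symmetric and independent of the non-diffused unknown. Existence, uniqueness and continuous dependence then hold whenever $s\ge d/2-1$ and $s>0$, and this range is exact in every dimension. If the hyperbolic block is a transport operator, our condition is also necessary for going below $s=d/2$. The result applies to the Navier-Stokes-Fourier-Maxwell equations with general constitutive laws.
\end{abstract}

\maketitle

In most models of continuum physics, diffusion acts on some of the unknowns only. Once put in normal form, the equations couple a hyperbolic system for an unknown $v$ with a parabolic system for an unknown $z$. With $U=(v,z)$ and summation over repeated Greek indices, they read
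\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt v+A^\alpha(U)\pal v=G^\alpha(U)\pal z+g(U),\\
&S(U)\pt z-\pal\bigl(Z^{\alpha\beta}(U)\pbe z\bigr)=Q(U)(\n z,\n z)+H^\alpha(U)\pal U+h(U).
\end{aligned}\right.
\end{equation}
For a heat-conducting gas, $v$ is the density and $z$ collects the velocity and the temperature.

Local solutions were constructed by S. Kawashima \cite{K} in Sobolev spaces of order larger than $d/2+2$, and by D. Serre \cite{S} for orders larger than $d/2+1$. J.-P. Adogbo and R. Danchin \cite{AD} then reached data in $B^{s+1}_{2,1}\times B^s_{2,1}$ with $s\ge d/2$. In that range $v_0$ is still Lipschitz. They also treated the critical index $s=d/2-1$ for systems modelled on the barotropic Navier-Stokes equations \cite{D}. This requires, among other things, that $S$, $Z^{\alpha\beta}$ and $G^\alpha$ be independent of $z$, that $A^\alpha$ and $H^\alpha$ be affine in $z$, and that $Q=0$. Heat-conducting gases are thus left out. The sequels \cite{AD2,A} deal with global solutions for small data.

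More is known for particular systems. N. Chikami and R. Danchin \cite{CD} solved the Navier-Stokes-Fourier equations in critical spaces when the pressure and the energy are affine in the temperature, and the transport coefficients do not depend on it; see also \cite{FM} for discontinuous densities. For purely parabolic problems, endpoint Besov data are considered in \cite{GM}, and bounded data in the works of H. Koch and T. Lamm \cite{KL,KL2} and of P. Auscher and S. Bechtel \cite{AB}.

Here we ask for which systems \eqref{sys} the condition $s\ge d/2$ can be lowered, and how far. The difficulty is that $B^s_{2,1}$ no longer controls the range of $z$, on which all the coefficients depend, while the hyperbolic block ties us to spaces built on $L^2$. We combine an $L^2$ type estimate with a separate $L^\infty$ estimate for $z$, based on Carleson norms in the manner of \cite{KT,KL}.

\section{Results}

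The coefficients of \eqref{sys} are smooth on an open set $\cU\subset\R^{n_1}\times\R^{n_2}$, and $Q(U)$ is bilinear. The state at infinity is taken as the origin. We always make the following assumption.

\medbreak\noindent{\bf Assumption B.}
\begin{enumerate}
\item $S(U)$ is symmetric positive definite.
\item $\xi_\alpha\xi_\beta Z^{\alpha\beta}(U)\zeta\cdot\zeta>0$ for all nonzero $\xi\in\R^d$ and $\zeta\in\R^{n_2}$.
\item There is a smooth symmetric positive definite matrix $\Sigma(U)$ such that all the matrices $\Sigma(U)A^\alpha(U)$ are symmetric.
\item $0\in\cU$, $g(0)=0$ and $h(0)=0$.
\end{enumerate}
\medbreak

This is the setting of \cite[Theorem 1.2]{AD}, with a source term that is affine in $\n v$.\footnote{A quadratic dependence on $\n v$ cannot be allowed if $s<d/2$: solving $\pt v=0$, $\pt z-\Delta z=(\partial_1v)^2$ in the space $E^s_T$ below forces $(\partial_1v_0)^2\in B^s_{2,1}$. As in the application made in \cite[Section 4]{AD}, we do not ask that $Q(0)=0$.}
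We write $B^s$ for $B^s_{2,1}(\R^d)$ and set
\begin{gather*}
X^s=(B^{s+1}\times B^s)\cap L^\infty,\\
E^s_T=\cC([0,T];B^{s+1})\times\bigl(\cC([0,T];B^s)\cap L^1(0,T;B^{s+2})\bigr).
\end{gather*}
For $s>0$, a \emph{solution} is an element of $E^s_T$ which takes values in a compact subset of $\cU$ and satisfies \eqref{sys}. It is \emph{smooth} if it belongs to $\cC([0,T];H^\infty)$. We use the earlier theory only through the following fact \cite[Theorem 1.2 and Remark 1.3]{AD}.

\medbreak\noindent{\bf Continuation principle.} \emph{Any $U_0\in H^\infty$ with values in a compact subset of $\cU$ generates a unique maximal smooth solution on some interval $[0,T^*)$. If $T^*<\infty$, then either $U$ leaves every compact subset of $\cU$, or its norm in $E^{d/2}_T$ is unbounded as $T\to T^*$.}
\medbreak

Our only additional condition on the system is the following one.

\medbreak\noindent{\bf Assumption S.} The matrices $A^\alpha$ are symmetric and depend only on $z$.
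\medbreak

We measure the jumps of a bounded function by
\[
\osc z_0=\lim_{r\to0}\ \sup_{|x|\le r}\|z_0(\cdot+x)-z_0\|_{L^\infty}.
\]
This number vanishes if and only if $z_0$ is uniformly continuous.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let Assumptions {\bf B} and {\bf S} hold, and let
\begin{equation}\label{range}
s\ge d/2-1\quad\text{and}\quad s>0 .
\end{equation}
For every compact set $K\subset\cU$ there are $\eps_0,C_0>0$ with the following property. If $U_0\in X^s$ takes values in $K$ and $\osc z_0<\eps_0$, then for some $T>0$ we have:
\begin{description}
\item[Existence] System \eqref{sys} has a solution $U\in E^s_T$ with datum $U_0$ such that
\begin{equation}\label{class}
z\in\cC((0,T];L^\infty)\quad\text{and}\quad\limsup_{t\to0}\|z(t)-z_0\|_{L^\infty}\le C_0\osc z_0 .
\end{equation}
\item[Uniqueness] No other solution with datum $U_0$ satisfies \eqref{class}, on $[0,T]$ or on a shorter interval.
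\item[Continuity] These two statements hold, with the same $T$, for all data in a neighborhood of $U_0$ in $X^s$. If $U_0^n\to U_0$ in $X^s$, then $U^n\to U$ in $E^s_T$. If $\osc z_0=0$, the convergence is also uniform on $[0,T]\times\R^d$.
\end{description}
\end{theorem}

\begin{remark}
For uniformly continuous $z_0$ there is no smallness condition, and we get well-posedness in the sense of Hadamard. If $d\ge3$ one may take $v_0\in B^{d/2}$ and any bounded uniformly continuous $z_0\in B^{d/2-1}$. This is one derivative less than in \cite[Theorem 1.2]{AD}, for both components.
\end{remark}

The $L^\infty$ hypothesis can be dropped when the growth of the coefficients respects the Navier-Stokes scaling.

\begin{theorem}\label{thm:poly}
Let $d\ge3$ and $s\ge d/2-1$, and let Assumptions {\bf B} and {\bf S} hold with $\cU=\cU^1\times\R^{n_2}$ and $Q=0$. Write $H^\alpha\pal U=H_1^\alpha\pal v+H_2^\alpha\pal z$. Suppose that the coefficients are polynomials in $z$, of degree $0$ for $S,Z^{\alpha\beta},G^\alpha$, at most $1$ for $A^\alpha,H_2^\alpha$, at most $2$ for $g,H_1^\alpha$, and at most $3$ for $h$. Then every $U_0\in B^{s+1}\times B^s$ with $v_0$ valued in a compact subset of $\cU^1$ generates, for some $T>0$, a unique $U\in E^s_T$ satisfying \eqref{sys} with $v$ valued in a compact subset of $\cU^1$. The flow map is continuous from a neighborhood of $U_0$ in $B^{s+1}\times B^s$ to $E^s_T$.
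\end{theorem}

For $d\ge3$, in nonhomogeneous spaces and for such source terms, this adds continuous dependence to \cite[Theorem 1.6]{AD} and allows a quadratic $H_1^\alpha$.

\medbreak
We turn to optimality. We say that \emph{norm inflation} occurs in $X^s$ if, for every $\eps>0$, there is a smooth solution on some interval $[0,t]$ with
\[
t\le\eps,\qquad\|U(0)\|_{X^s}\le\eps,\qquad\|U(t)\|_{X^s}\ge1/\eps .
\]
This is incompatible with the conclusions of Theorem \ref{thm:main} at $U_0=0$.

\begin{theorem}\label{thm:ill}
Under Assumption {\bf B}, norm inflation occurs in $X^s$ in each of the following cases.
\begin{enumerate}
\item[(a)] $A^\alpha(U)=b^\alpha(U)\,{\rm Id}$ with $\n_vb(0)\ne0$, and $0\le s<d/2$.
\item[(b)] For some $\xi\neq0$ the matrix $\xi_\alpha A^\alpha(0)$ has a simple eigenvalue whose right and left eigenvectors satisfy $l\cdot\bigl((r\cdot\n_v)\xi_\alpha A^\alpha\bigr)(0)\,r\ne0$, and $0\le s<(d+1)/4$.
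\end{enumerate}
\end{theorem}

Together, Theorems \ref{thm:main} and \ref{thm:ill}(a) settle the case of a transport operator, and in particular the case $n_1=1$.

\begin{corollary}
Assume that $\cU$ is convex, $g=0$, $h=0$ and $A^\alpha=b^\alpha\,{\rm Id}$. Let $s<d/2$ satisfy \eqref{range}. The conclusions of Theorem \ref{thm:main} hold for every choice of the state at infinity if and only if $b$ is independent of $v$.
\end{corollary}

None of the other hypotheses of Theorem \ref{thm:main} can be removed.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$. There are systems satisfying Assumption {\bf B} with the following properties.
\begin{enumerate}
\item If \eqref{range} fails: $A^\alpha=0$, and norm inflation occurs in $X^s$.
\item If $0<s<d/2$: $A^\alpha=0$, and some $U_0\in X^s$ with values in a compact subset of $\cU$ generates no solution in $E^s_T$, for any $T>0$.
\item If $0<s<d/2$: the (non-symmetric) matrices $A^\alpha$ depend only on $z$, and norm inflation occurs in $X^s$.
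\end{enumerate}
\end{theorem}

\begin{remark}
The critical index is thus attained in the whole class {\bf S} exactly when $d\ge3$. For non-scalar blocks we do not have a full characterization. Assumption {\bf S} is sufficient, and Theorem \ref{thm:ill}(b) rules out simple genuinely nonlinear modes at the critical index if $2\le d\le4$. The cases in between are not decided here.
\end{remark}

Theorems \ref{thm:main} and \ref{thm:poly} are proved in Section \ref{s:wp}, and the negative results in Section \ref{s:ill}. Section \ref{s:app} contains an application. The linear estimates that we need are gathered in two appendices.

\medbreak\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. The dyadic blocks $\Delta_j$ and the cut-offs $P_k=\sum_{j<k}\Delta_j$ are those of Appendix \ref{a:LP}. Setting $a^{\alpha\beta}=S^{-1}Z^{\alpha\beta}$, $\wt H=S^{-1}H$ and $\wt h=S^{-1}h$, the second equation of \eqref{sys} becomes
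\begin{equation}\label{eq:z}
\pt z-\dv(a(U)\n z)=\cR(U):=q(U)(\n U,\n z)+\wt H(U)\n U+\wt h(U),
\end{equation}
where $q(U)$ is bilinear.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:poly}}\label{s:wp}

Fix $s$ satisfying \eqref{range}, and $K$, which we may assume contains $0$. Let $K_r$ be the closed $r$-neighborhood of $K$, and fix $\rho>0$ with $K_{3\rho}\subset\cU$. A \emph{profile} is a time independent function $U_*=(v_*,z_*)\in H^\infty$ with values in $K_{2\rho}$. In the end it will be a mollification of the datum. We look for $U$ in the form
\[
U=U_*+(y,w).
\]
In this section, $C$ and $c$ depend only on the system, $s$ and $K$. The constants $C_*$ may also depend on the profile and on the small parameter $\eps$ below. No constant depends on $T\le1$, or on the weight $\omega$ below.

By \eqref{range}, we have $B^{s+1}\hookrightarrow L^\infty$, and $B^s\hookrightarrow L^m$ for some $m>2$ with $m\ge d$. Hence
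\begin{equation}\label{sob}
\|f\zeta\|_2\le C\|f\|_{B^s}\|\zeta\|_{H^1}.
\end{equation}
Also, since $\|\n z\|_4^2\le C\|z\|_\infty\|z\|_{H^2}$, any solution satisfies $\pt z\in L^1_T(L^2)$ and $\pt v\in L^2_T(L^2)$.

\subsection{The functional framework}

In place of the $L^1$ norm in time, we use the $L^1$ norm of the least nonincreasing majorant:
\[
N(\varphi)=\int_0^T\sup_{t\le t'\le T}|\varphi(t')|\,dt .
\]
This norm has the same maximal regularity property as that of $L^1$ (Lemma \ref{l:ode}), and the monotonicity will be needed for uniqueness. A \emph{weight} is a sequence with $\omega_{-1}=1$ and $\omega_j\le\omega_{j+1}\le2\omega_j$. Weights play the role of frequency envelopes. We put
\[
\|f\|_{\sigma,\infty}=\sum_{j\ge-1}\omega_j2^{j\sigma}\sup_{[0,T]}\|\Delta_jf\|_2,\qquad
\|f\|_{\sigma,N}=\sum_{j\ge-1}\omega_j2^{j\sigma}N(\|\Delta_jf\|_2),
\]
so that $\|f\|_{\sigma,N}\le T\|f\|_{\sigma,\infty}$. Following \cite{KL}, we also set, with $p=d+3$,
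\[
\|F\|_\cX=\sup_{x,\ 0<r^2\le T}\Bigl(r^{-\frac d2}\|F\|_{L^2((0,r^2)\times B(x,r))}+r^{1-\frac{d+2}p}\|F\|_{L^p((r^2/2,r^2)\times B(x,r))}\Bigr).
\]
Note that $\|1\|_\cX\le C\sqrt T$. The sizes of the datum and of the solution are measured by
\begin{align*}
|U_0-U_*|_\omega&=\|v_0-v_*\|_{s+1,\infty}+\|z_0-z_*\|_{s,\infty}+\|z_0-z_*\|_\infty,\\
\cE_\omega(T)&=\|y\|_{s+1,\infty}+\|w\|_{s,\infty}+\|w\|_{s+2,N}+\sup_{[0,T]}\|w\|_\infty+\|\n w\|_\cX .
\end{align*}
The subscript $1$ stands for the weight $\omega\equiv1$.

\begin{proposition}\label{p:ex}
There are $C_1\ge1$ and $\delta_1,\gamma>0$ such that, for every $\delta\le\delta_1$ and every profile, there is a time $T=T(U_*,\delta)\in(0,1]$ with the following property. For every weight $\omega$ and every $U_0$ with $|U_0-U_*|_\omega<\delta$, System \eqref{sys} has a solution on $[0,T]$ with datum $U_0$ such that $\cE_\omega(T)\le C_1\delta$ and
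\begin{equation}\label{equi}
\|\pt v\|_{L^2_T(L^2)}\le C_*,\qquad\|z(t)-z(t')\|_2\le C_*|t-t'|^\gamma .
\end{equation}
\end{proposition}

\subsection{A priori estimates}

Consider a smooth solution on $[0,T]$ with $|U_0-U_*|_\omega<\delta$ and $\cE_\omega(T)\le\eps$, where $\eps\le1$ is small. We claim that
\begin{equation}\label{apriori}
\cE_\omega(T)\le C\delta+C\eps^2+C_*\sqrt T .
\end{equation}
With $\cL=a^{\alpha\beta}(U_*)\pal\pbe$, the system reads
\[
\pt y+(A^\alpha(0)+F_0^\alpha)\pal y=F_1,\qquad\pt w-\cL w=F_2,
\]
where, for some bilinear $\wt q(U)$,
\begin{align*}
F_0(U)&=A(z)-A(0),\qquad F_1(U)=G(U)\n z+g(U)-A^\alpha(z)\pal v_*,\\
F_2(U)&=\cL z_*+(a(U)-a(U_*))\n^2z+\wt q(U)(\n U,\n z)+\wt H(U)\n U+\wt h(U).
\end{align*}

\medbreak\noindent{\bf Step 1: The nonlinear terms.} We show that
\begin{equation}\label{nonlin}
\begin{aligned}
\|F_0\|_{s+2,N}+\|F_1\|_{s+1,N}&\le C\|w\|_{s+2,N}+C_*T,\\
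\|F_2\|_{s,N}&\le C\eps\|w\|_{s+2,N}+C_*T .
\end{aligned}
\end{equation}
We apply Y. Meyer's telescoping argument (see \cite[Chapter 2]{BCD}) to the whole of $F_i$. Denoting the linearization by $dF_i$, we have $F_i(U)=F_i(U_*)+\sum_{k\ge-1}F_{i,k}$ with
\[
F_{i,k}=\int_0^1dF_i(\wt U)\,\Delta_k(y,w)\,d\theta,\qquad\wt U=(\wt v,\wt z)=U_*+(P_k+\theta\Delta_k)(y,w).
\]
As $|\wt U-U_*|\le C\eps$, the function $\wt U$ takes values in $K_{3\rho}$.

Fix an integer $M>s+3$. Choose $k_*$ so that $1\le\eps2^{k_*}$ and $\|\n^iU_*\|_\infty\le\eps2^{ik_*}$ for $1\le i\le M+2$. The terms $F_i(U_*)$, and $F_{i,k}$ with $k<k_*$, are bounded by $C_*$ in $H^M$. They contribute $C_*T$.

For $k\ge k_*$, write $\phi\prec\beta$ if $\|\n^i\phi\|_\infty\le C2^{ik}\beta$ for $0\le i\le M$. This relation is stable under products. Let $\mu(t)=1+\|\n z_*\|_{W^{M+1,\infty}}+\|\n w(t)\|_\infty$. Bernstein's inequality and the chain rule give, for any smooth function $\Phi$,
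\begin{gather*}
\n\wt U\prec\eps2^k,\qquad\n^2\wt U\prec\eps2^{2k},\qquad\n\wt z\prec\mu,\qquad\n^2\wt z\prec2^k\mu,\\
\n v_*\prec\eps2^k,\qquad\Phi(\wt U)\prec1,\qquad a(\wt U)-a(U_*)\prec\eps .
\end{gather*}
For $\dot U=(\dot v,\dot z)$, with the coefficients evaluated at $\wt U$,
\begin{multline*}
dF_2(\wt U)\dot U=(a-a(U_*))\n^2\dot z+a'\dot U\,\n^2\wt z+\wt q(\n\dot U,\n\wt z)+\wt q(\n\wt U,\n\dot z)\\
+\wt q\,'\dot U(\n\wt U,\n\wt z)+\wt H\n\dot U+\wt H'\dot U\,\n\wt U+\wt h'\dot U .
\end{multline*}
We estimate the derivatives of $\wt z$ by means of $\eps$ in the terms containing $\dot z$, and by means of $\mu$ in those containing $\dot v$. We do the same for $F_0$ and $F_1$. This gives $\|\n^jF_{i,k}\|_2\le C2^{jk}\beta_{i,k}$ for $j\le M$, where
\begin{gather*}
\beta_{0,k}=\|\Delta_kw\|_2,\qquad\beta_{1,k}=2^k\|\Delta_kw\|_2+\mu\|\Delta_ky\|_2,\\
\beta_{2,k}=\eps2^{2k}\|\Delta_kw\|_2+2^k\mu\|\Delta_ky\|_2 .
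\end{gather*}
Since $s+2\ge d/2+1$, we have $N(\mu)\le C\|w\|_{s+2,N}+C_*T$. Since $s>0$, Lemma \ref{l:sum} applies to the three series. As $\|y\|_{s+1,\infty}\le\eps$, it yields \eqref{nonlin}.

\medbreak\noindent{\bf Step 2: Besov estimates for $w$.} Apply $\Delta_j$ to the equation of $w$ and test with $S(U_*)\Delta_jw$. By \eqref{garding}, the function $\varphi_j=\|S(U_*)^{1/2}\Delta_jw\|_2$ satisfies
\[
\varphi_j'+c2^{2j}\varphi_j\le C\|\Delta_jF_2\|_2+C\|[\Delta_j,\cL]w\|_2+C_*\|\Delta_jw\|_2 .
\]
We have $\|[\Delta_j,\cL]\Delta_kw\|_2\le C_*2^{k-M|j-k|}\|\Delta_kw\|_2$. For $|j-k|\le4$ this follows from \eqref{comm}. Otherwise only the frequencies of $a(U_*)$ of size $2^{\max(j,k)}$ are involved, and $a(U_*)$ is smooth. Hence Lemma \ref{l:ode} gives
\[
\|w\|_{s,\infty}+\|w\|_{s+2,N}\le C\delta+C\|F_2\|_{s,N}+C_*\|w\|_{s+1,N}.
\]
By the Cauchy-Schwarz inequality, $\|w\|_{s+1,N}^2\le\|w\|_{s,N}\|w\|_{s+2,N}\le T$. Therefore
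\begin{equation}\label{est:w}
\|w\|_{s,\infty}+\|w\|_{s+2,N}\le C\delta+C\eps^2+C_*\sqrt T .
\end{equation}

\medbreak\noindent{\bf Step 3: Estimates for $y$.} Bony's decomposition reads
\[
F_0^\alpha\pal y=\sum_kP_{k-1}F_0^\alpha\,\pal\Delta_ky+\Pi,\qquad\Pi=\sum_k\Delta_kF_0^\alpha\,\pal P_{k+2}y .
\]
Since $\|y\|_\infty\le C\eps$, Lemma \ref{l:sum} gives $\|\Pi\|_{s+1,N}\le C\eps\|F_0\|_{s+2,N}$. By \eqref{comm},
\[
\pt\Delta_jy+(A^\alpha(0)+P_{j-1}F_0^\alpha)\pal\Delta_jy=\Delta_j(F_1-\Pi)+r_j,
\]
with $\|r_j\|_2\le C\|F_0\|_{W^{1,\infty}}\sum_{|k-j|\le4}\|\Delta_ky\|_2$. The matrices on the left are symmetric, and $\|F_0\|_{L^1_T(W^{1,\infty})}\le C\|F_0\|_{s+2,N}$. The $L^2$ energy estimate and \eqref{nonlin} thus give
\begin{equation}\label{est:y}
\|y\|_{s+1,\infty}\le\delta+\|F_1\|_{s+1,N}+C\eps\|F_0\|_{s+2,N}\le\delta+C\|w\|_{s+2,N}+C_*T .
\end{equation}

\medbreak\noindent{\bf Step 4: The $L^\infty$ estimate.} Choose $\ell\ge1$ with $\|\n U_*\|_\infty\le\eps\ell$. We may assume that $T\le\ell^{-2}$, since otherwise \eqref{apriori} is trivial. Given $x_0\in\R^d$, take a cut-off function $\chi$ equal to $1$ on $B(x_0,1/\ell)$ and supported in $B(x_0,2/\ell)$, with $|\n\chi|\le C\ell$. With $\bar a=a(U_*(x_0))$, Equation \eqref{eq:z} gives
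\begin{gather*}
\pt(\chi w)-\dv(\bar a\n(\chi w))=\dv F+f,\\
F=\chi a(U)\n z-\bar a\n(\chi w),\qquad f=\chi\cR(U)-\n\chi\cdot a(U)\n z .
\end{gather*}
On the support of $\chi$ we have $|a(U)-\bar a|\le C\eps$. Hence
\[
|F|\le C\eps|\n w|+C\ell,\qquad|f|\le C(\ell+|\n w|+|\n y|)(\ell+|\n w|).
\]
Moreover $\|\n y\|_m\le C\eps$. We apply Lemma \ref{l:carl} and take the supremum over $x_0$:
\[
\sup_{[0,T]}\|w\|_\infty+\|\n w\|_\cX\le C\delta+C\eps^2+C_*\sqrt T .
\]
With \eqref{est:w} and \eqref{est:y}, this proves \eqref{apriori}.

\subsection{The proof of existence}

We now prove Proposition \ref{p:ex}. Let $C\ge1$ be the constant in \eqref{apriori}. Take $C_1=4C$ and $\eps=C_1\delta$. Choose $\delta_1$, and then $T=T(U_*,\delta)$, so small that the right-hand side of \eqref{apriori} is at most $3\eps/4$.

Suppose first that $U_0\in H^\infty$. For the maximal smooth solution, $\cE_\omega(t)$ is continuous and tends to $|U_0-U_*|_\omega$ as $t\to0$. Hence $\cE_\omega(t)\le\eps$ as long as $t\le T$ and $t<T^*$. The same holds for the weight $\omega'_j=\max(1,2^{j-J})$, because $|U_0-U_*|_{\omega'}<\delta$ for large $J$. So $U$ takes values in $K_{3\rho}$ and stays bounded in $E_t^{s+1}\subset E_t^{d/2}$. By the continuation principle, $T^*>T$.

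The first bound in \eqref{equi} follows from the equation of $v$. Since $s>0$, interpolation shows that $\n z$ is bounded in $L^\kappa_T(L^2)$ for some $\kappa>2$. By \eqref{eq:z}, $\|\pt z\|_{H^{-d}}\le C_*(1+\|\n z\|_2^2)$. Thus $z$ is H\"older continuous with values in $H^{-d}$, and interpolation with $H^s$ gives the second bound.

For general $U_0$, mollify $U_0-U_*$ with a nonnegative kernel. This does not increase $|U_0-U_*|_\omega$. By \eqref{equi} and Ascoli's theorem, a subsequence of the corresponding smooth solutions converges in $\cC([0,T];L^2_{loc})$. As they are bounded in $L^2_T(H^{s+1})$, it also converges in $L^2_T(H^1_{loc})$. This allows us to pass to the limit in the equation of $v$ and in \eqref{eq:z}. All the bounds persist by Fatou's lemma. Finally, the limit belongs to $\cC([0,T];L^2)$, and its dyadic series converges in $B^{s+1}\times B^s$ uniformly in time. Hence it belongs to $E^s_T$. \qed

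\subsection{A stability estimate}

Let $U_1=(v_1,z_1)$ be a solution with $\cE_1(T)\le1$. Since $\sup_{[t,T]}|\varphi|\le N(\varphi)/t$, we have $z_1\in\cC((0,T];B^{s+2})$. The function
\[
\Lambda(t)=1+\sup_{t\le t'\le T}\|z_1(t')\|_{B^{s+2}}
\]
is continuous and nonincreasing on $(0,T]$, and $\int_0^T\Lambda\le C_*$. In particular $t\Lambda(t)\to0$ as $t\to0$.

\begin{proposition}\label{p:stab}
There is $\eps_1\in(0,1]$, independent of the profile, with the following property. Let $U_1$ and $U_2$ be solutions on $[0,T]$ such that $\cE_1(T)\le\eps_1$ for $U_1$, and
\begin{equation}\label{close}
\|v_2(t)-v_*\|_{B^{s+1}}+\|z_2(t)-z_*\|_\infty\le\eps_1\quad\text{on }[0,T].
\end{equation}
Then $(\eta,\zeta)=U_2-U_1$ satisfies, for $0<\tau\le t\le T$,
\begin{equation}\label{stab}
\|(\eta,\zeta)(t)\|_2^2\le C_*\bigl(\Lambda(\tau)\|\eta(\tau)\|_2^2+\|\zeta(\tau)\|_2^2\bigr).
\end{equation}
\end{proposition}

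\begin{proof}
The obstacle is the term $\int|\n z_1|^2|\zeta|^2$, since $\|\n z_1\|_\infty^2$ need not be integrable in time. We absorb it with a bounded weight, in the spirit of Alinhac's ghost weight for wave equations.

Put $w_1=z_1-z_*$ and solve $\pt\phi-\Delta\phi=|\n w_1|^2$, $\phi(0)=0$. By Lemma \ref{l:carl}, $0\le\phi\le\kappa^2$ with $\kappa=C\eps_1$. The function $\psi=1+\kappa e^{-\phi/\kappa^2}$ satisfies $1\le\psi\le1+\kappa$ and
\begin{equation}\label{psi}
\pt\psi-\Delta\psi=-e^{-\phi/\kappa^2}\Bigl(\frac{|\n w_1|^2}\kappa+\frac{|\n\phi|^2}{\kappa^3}\Bigr)\le-\frac{|\n w_1|^2+|\n\psi|^2}{3\kappa}.
\end{equation}
Away from $t=0$, $|\n w_1|^2$ is bounded in $L^2\cap L^\infty$. Thus $\pt\psi$ and $\Delta\psi$ are in $L^2(\tau,T;L^2)$ and $\n\psi$ is bounded on $[\tau,T]$, which justifies the computations below.

Set $I=1+|\n U_*|+|\n U_1|+|\n v_2|+|\n\psi|$ and $J=1+|\n z_1|$, so that $J\le\min(I,C\Lambda)$. Let $D=\|I\zeta\|_2$ and $D_0^2=\int(|\n w_1|^2+|\n\psi|^2)|\zeta|^2$. Applying \eqref{sob} to $\n(v_i-v_*)$, we get
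\begin{equation}\label{D}
D^2\le CD_0^2+C\eps_1^2\|\n\zeta\|_2^2+C_*\|\zeta\|_2^2 .
\end{equation}

With $q_i=q(U_i)$, and similarly for the other coefficients,
\begin{multline*}
\cR(U_2)-\cR(U_1)=q_2(\n U_2,\n\zeta)+(q_2-q_1)(\n U_2,\n z_1)+q_1(\n(\eta,\zeta),\n z_1)\\
+(\wt H_2-\wt H_1)\n U_2+\wt H_1\n(\eta,\zeta)+\wt h_2-\wt h_1 .
\end{multline*}
We write each of the two terms containing $\n\eta$ as a divergence plus a term of order zero in $\eta$. As $|\n U_2|\le I+|\n\zeta|$ and $|\eta|+|\zeta|\le C\eps_1$, we find that $\pt\zeta-\dv(a(U_*)\n\zeta)=\dv F+f$ with
\begin{equation}\label{Ff}
\begin{aligned}
|F|&\le C\eps_1|\n\zeta|+CJ(|\eta|+|\zeta|),\\
|f|&\le C\bigl(|\n\zeta|^2+I|\n\zeta|+IJ(|\eta|+|\zeta|)+|\n^2z_1||\eta|\bigr).
\end{aligned}
\end{equation}
Test this equation with $\psi S(U_*)\zeta$, whose gradient is bounded by $C(|\n\zeta|+I|\zeta|)$. For the principal part we use \eqref{garding} and $|\psi-1|\le\kappa$. For the term containing $\pt\psi$ we use \eqref{psi}, and then integrate $\Delta\psi$ by parts, which costs $CD(D+\|\n\zeta\|_2)$. For the last term in \eqref{Ff} we use \eqref{sob}. The energy $e=\int\psi S(U_*)\zeta\cdot\zeta$ thus satisfies
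\begin{multline}\label{en1}
e'+c\|\n\zeta\|_2^2+c\eps_1^{-1}D_0^2\\
\le C\eps_1\|\n\zeta\|_2^2+C(D+\Lambda\|\eta\|_2)(D+\|\n\zeta\|_2)+C_*\|\zeta\|_2^2 .
\end{multline}

Next, because $A^\alpha$ does not depend on $v$,
\begin{equation}\label{eta}
|\pt\eta+A^\alpha(z_1)\pal\eta|\le C\bigl(|\n\zeta|+I|\zeta|+J|\eta|\bigr).
\end{equation}
As $A^\alpha$ is symmetric and $\Lambda$ is nonincreasing, we get, in the sense of distributions,
\begin{equation}\label{en2}
(\Lambda\|\eta\|_2^2)'\le C\Lambda^2\|\eta\|_2^2+C\Lambda\|\eta\|_2(D+\|\n\zeta\|_2).
\end{equation}
Add \eqref{en1} and \eqref{en2}, and use Young's inequality and \eqref{D}. For small $\eps_1$, all the terms in $\|\n\zeta\|_2^2$ and $D_0^2$ are absorbed, and
\[
(e+\Lambda\|\eta\|_2^2)'\le C_*\Lambda\,(e+\Lambda\|\eta\|_2^2).
\]
Gronwall's lemma gives \eqref{stab}.
\end{proof}

\subsection{Uniqueness and continuity of the flow map}\label{ss:end}

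Let $C_0=C_1+1$. Take $\eps_0\le\delta_1$ such that $(C_1+2)\eps_0<\eps_1$, and such that $|U_0-U_*|_1<\eps_0$ implies $\|U_0-U_*\|_\infty\le\rho$.

Let $U_0\in X^s$ take values in $K_\rho$, with $\osc z_0<\eps_0$. For any $\delta\in(\osc z_0,\eps_0]$, a sufficiently fine mollification $U_*$ of $U_0$ is a profile with $|U_0-U_*|_1<\delta$. For any such profile, Proposition \ref{p:ex} provides a solution $U^\delta$. It satisfies $z^\delta\in\cC((0,T];L^\infty)$ and $\|z^\delta(t)-z_0\|_\infty\le C_0\delta$.

Let $U_2$ be any solution with the same datum such that $z_2$ is continuous in $L^\infty$ for $t>0$ and $\limsup_{t\to0}\|z_2(t)-z_0\|_\infty\le C_0\eps_0$. Then \eqref{close} holds on some interval $[0,t_0]$. Apply \eqref{stab} there, with $U_1=U^\delta$. We have $\|\eta(\tau)\|_2^2\le\tau\|\pt\eta\|^2_{L^2(L^2)}$ and $\tau\Lambda(\tau)\to0$, so letting $\tau\to0$ gives $U_2=U^\delta$ on $[0,t_0]$. If the two solutions agree up to some positive time, then by continuity \eqref{close} holds a little longer, and the same argument applies. Hence they agree as long as both are defined.

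This proves uniqueness. It also shows that all the solutions $U^\delta$ coincide near $t=0$, so that $U=U^{\eps_0}$ satisfies \eqref{class}. If $U_0$ takes values in $K$, then all nearby data satisfy the above conditions with the same profile for $\delta=\eps_0$. They share the time $T=T(U_*,\eps_0)$.

Let now $U_0^n\to U_0$ in $X^s$. By \eqref{stab} and \eqref{equi}, for every $\tau\in(0,T]$,
\[
\limsup_{n\to\infty}\ \sup_{[0,T]}\|U^n-U\|_2^2\le C_*\bigl(\tau\Lambda(\tau)+\tau^{2\gamma}\bigr).
\]
So $U^n\to U$ in $\cC([0,T];L^2)$. We may assume that $|U_0^n-U_*|_1\le\eps_0-\vartheta$ for some $\vartheta>0$. By compactness, there are integers $0\le J_1<J_2<\cdots$ such that the blocks $j\ge J_i$ contribute at most $2^{-i-1}\vartheta$ to the norm of $U_0^n-U_*$ in $B^{s+1}\times B^s$, for all $n$. The weight $\omega_j=1+\#\{i:J_i\le j\}$ tends to infinity, and $|U_0^n-U_*|_\omega<\eps_0$. By Proposition \ref{p:ex} and uniqueness, $\cE_\omega(T)$ is bounded along the sequence. The high frequencies of $U^n$ are therefore uniformly small in $E^s_T$, and $U^n\to U$ in $E^s_T$.

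It follows that $v^n\to v$ uniformly. Also $z^n\to z$ uniformly on every $[\tau,T]\times\R^d$, since $\|\n z^n(t)\|_\infty\le C_*/t$. If $\osc z_0=0$, we may use a new profile with $\delta$ arbitrarily small. For large $n$ this gives $|z^n-z|\le2C_1\delta$ on a time interval independent of $n$. The proof of Theorem \ref{thm:main} is complete. \qed

\subsection{Unbounded data}

We prove Theorem \ref{thm:poly}. The sets $K_r$ now concern $v$ only. We remove the $L^\infty$ and $\cX$ norms from $|\cdot|_\omega$ and $\cE_\omega$, and we omit Step 4.

In Step 1, take $\mu=C_*+\|w\|_{B^{s+2}}$ and increase $k_*$ so that $\|z_*\|_\infty\le\eps2^{k_*}$. The bounds for $\wt v$ are unchanged. Bernstein's inequality and $\|w\|_{B^{s+1}}^2\le\|w\|_{B^s}\|w\|_{B^{s+2}}$ give
\[
\wt z\prec\min(\eps2^k,\mu^{1/2}),\qquad\n\wt z\prec\min(\eps2^{2k},\mu),\qquad\n^2\wt z\prec2^k\mu .
\]
Apart from $\cL z_*$ and $(a(v)-a(v_*))\n^2z$, the terms of $F_2$ are smooth functions of $v$ multiplied by $\n v\,\n z$, $z\n z$, $z^2\n v$, $z^3$, or by the same expressions with lower powers of $z$. Those of $F_1$, apart from $A^\alpha(z)\pal v_*$, are smooth functions of $v$ multiplied by $\n z$, $z^2$, $z$ or $1$. Linearizing each of them gives the same $\beta_{i,k}$ as before. So \eqref{nonlin} holds, and Steps 2 and 3 are unchanged.

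As $d\ge3$, both $z$ and $\n v$ are bounded in $L^\infty_T(L^2\cap L^3)$, and $z$ is bounded in $L^4((0,T)\times\R^d)$. Hence \eqref{equi} persists and the approximations of $z$ converge in $L^3_{loc}$, which handles the polynomial terms. This gives Proposition \ref{p:ex}.

In Proposition \ref{p:stab}, replace the $L^\infty$ norm in \eqref{close} by the $B^s$ norm. Take $\psi=1$ and
\[
I=1+|\n U_*|+\sum_{i=1,2}(|\n v_i|+|z_i|),\qquad J=1+|\n z_1|+|z_1|^2\le C_*\Lambda .
\]
By \eqref{sob}, Inequality \eqref{D} holds without $D_0$. Inequality \eqref{eta} is unchanged. Passing from $U_2$ to $U_1$ through $(v_2,z_1)$, we get in place of \eqref{Ff}
\[
|F|\le C\eps_1|\n\zeta|+CJ|\eta|,\qquad|f|\le C\bigl(I|\n\zeta|+(I^2+J)|\zeta|+(IJ+|\n^2z_1|)|\eta|\bigr).
\]
The same energy estimate gives \eqref{stab}. Now \eqref{close} follows from the time continuity in $B^{s+1}\times B^s$ alone. The argument of Subsection \ref{ss:end} therefore gives uniqueness in $E^s_T$ and the continuity of the flow map. \qed

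\section{Ill-posedness results}\label{s:ill}

\subsection{Proof of Theorem \ref{thm:ill}}

We construct a high frequency wave which steepens according to Burgers' equation before the diffusion can act on it. In case (b) the anisotropic scaling is that of H. Lindblad's counterexamples for wave equations \cite{L}.

\medbreak\noindent{\bf Step 1: An approximate solution.} Rotations and changes to a uniformly moving frame preserve the form of \eqref{sys} and the norms. In case (a) we may thus assume that $b(0)=0$ and $(r\cdot\n_v)b(0)=e_1$ for some vector $r$, and we set $\beta=0$. In case (b) we may assume that
\[
\xi=e_1,\quad l\cdot r=1,\quad l\cdot A^\alpha(0)r=0,\quad l\cdot r'=1,\quad\text{where }r'=((r\cdot\n_v)A^1)(0)\,r,
\]
and we fix $\beta\in(1/2,1)$ with $s<d/2-\beta(d-1)/2$. For small $\theta$ and $\delta$, set $\nu=\delta^\beta$, $\lambda=1/(\theta\delta)$ and
\[
U(t,x)=\delta\,W(\tau,X),\qquad W=(V,Y),\qquad\tau=t/\theta,\qquad X=(\lambda x_1,\lambda\nu x').
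\]
Let $D=(\partial_{X_1},\nu\n_{X'})$ and $\cD=\delta^{-1}\theta^{-1/2}D$. The equation of $v$ becomes
\begin{equation}\label{eq:V}
\partial_\tau V+\delta^{-1}A^\alpha(\delta W)D_\alpha V=\sqrt\theta\,G(\delta W)\cD Y+\theta\delta^{-1}g(\delta W).
\end{equation}

Take $u_0\in\cC_c^\infty$, odd in $X_1$, such that $\partial_1u_0\ge-1$ with equality near $0$. The solution of $\partial_\tau u+u\partial_1u=0$ is smooth for $\tau<1$, and
\begin{equation}\label{burgers}
\|u(\tau)\|_2=\|u_0\|_2,\qquad\|\partial_1u(\tau)\|_2^2=\int\frac{(\partial_1u_0)^2}{1+\tau\partial_1u_0}\ge\frac c{1-\tau}.
\end{equation}
By oddness, $u$ has a compactly supported primitive $\partial_1^{-1}u$. In case (a), set $V_a=ur$. In case (b), $A^1(0)r=0$ and the range of $A^1(0)$ is $l^\perp$. So there are vectors with $A^1(0)r^1=r-r'$, and $A^1(0)r^\alpha=-A^\alpha(0)r$ for $\alpha\ge2$. We set
\[
V_a=ur+\frac\delta2u^2r^1+\nu\sum_{\alpha\ge2}(\pal\partial_1^{-1}u)\,r^\alpha .
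\]
Fix $\tau_1<1$ and an integer $M>d/2+3$. On $[0,\tau_1]$, the residual
\[
\partial_\tau V_a+\delta^{-1}A^\alpha(\delta V_a,0)D_\alpha V_a
\]
is $O(\delta)$ in $H^M$ in case (a). In case (b) the terms of size $\nu/\delta$ and $1$ cancel, and it is $O(\nu+\nu^2/\delta)$. So it is $o(1)$, where $o(1)$ refers to the limit $\delta\to0$ with $\theta$ and $\tau_1$ fixed. Note also that $\delta/\nu=o(1)$.

Let $W$ be the smooth solution with datum $(u_0r,0)$, and $R=2+\sup_{[0,\tau_1]}\|ur\|_{H^{M+1}}$. We work on an interval $[0,\tau']\subset[0,\tau_1]$ on which $\|W\|_{H^M}\le R$. The constants $C_R$ do not depend on $\theta$ or $\delta$.

\medbreak\noindent{\bf Step 2: Estimates for $Y$.} Equation \eqref{eq:z} becomes
\[
\partial_\tau Y-\cD\cdot(a(0)\cD Y)=\cD\cdot F+f+\mathcal Q,
\]
with $F=(a(\delta W)-a(0))\cD Y+\sqrt\theta\,\wt H(0)W$, $f=\theta\delta^{-1}\wt h(\delta W)$ and
\[
\mathcal Q=\theta^{-1/2}q(\delta W)(DW,\cD Y)+\delta^{-1}\bigl(\wt H(\delta W)-\wt H(0)\bigr)DW .
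\]
Being quadratic, $\mathcal Q$ satisfies $\|\mathcal Q\|_{L^1\cap H^{M-1}}\le C_R\theta^{-1/2}(1+\|\cD Y\|_{H^M})$. Split it at the frequency $\kappa=(\delta/\nu)^{1/2}$. The low part has $H^M$ norm at most $C\kappa^{d/2}\|\mathcal Q\|_1$. The symbol of $\cD$ at the frequency $\Xi$ has modulus at least $\kappa^{-2}|\Xi|$. So the high part equals $\cD\cdot\mathcal Q'$ with $\|\mathcal Q'\|_{H^M}\le C\kappa\|\mathcal Q\|_{H^{M-1}}$. After including these two parts in $f$ and $F$, we have
\[
\|(F,f)\|_{H^M}\le C_R\sqrt\theta+o(1)\bigl(1+\|\cD Y\|_{H^M}\bigr).
\]
The energy estimate with constant coefficients then gives, for small $\delta$,
\begin{equation}\label{est:Y}
\|Y\|_{L^\infty(H^M)}+\|(\cD Y,F,f)\|_{L^2(H^M)}\le C_R\sqrt\theta .
\end{equation}
Since $\delta\cD=\theta^{-1/2}D$, the equations also give $\delta\|\partial_\tau W\|_{L^2(L^\infty)}\le C_R$.

\medbreak\noindent{\bf Step 3: Estimates for $V$.} By \eqref{eq:V}, the error $E=V-V_a$ satisfies
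\[
\|\partial_\tau E+\delta^{-1}A^\alpha(\delta W)D_\alpha E\|_{H^M}\le C_R\bigl(\|(E,Y,\cD Y)\|_{H^M}+\theta\bigr)+o(1).
\]
Perform the usual $H^M$ estimate with the symmetrizer $\Sigma(\delta W)$. Its constants are uniform: a space derivative of a coefficient yields a factor $\delta$ which compensates $\delta^{-1}$, and $\partial_\tau(\Sigma(\delta W))$ is bounded by $C_R$ in $L^1(L^\infty)$. With \eqref{est:Y} and $E(0)=o(1)$, we obtain
\[
\|W-(ur,0)\|_{L^\infty(H^M)}\le C_R\sqrt\theta+o(1)\le1,
\]
provided that first $\theta$, and then $\delta$, are small enough. By the continuation principle, the solution exists and obeys this bound on all of $[0,\tau_1]$.

\medbreak\noindent{\bf Step 4: Growth of the norm.} Put $t_1=\theta\tau_1$ and $\mathfrak n=\delta\lambda^{s+1-d/2}\nu^{-(d-1)/2}$. Our choice of $\beta$ gives $\mathfrak n=o(1)$. By interpolation, $\|v_0\|_{B^{s+1}}\le C\mathfrak n$ with $C$ independent of $\tau_1$. On the other hand $\|\partial_1v\|_2^{s+1}\le C\|v\|_2^s\|v\|_{B^{s+1}}$, whence
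\[
\|v(t_1)\|_{B^{s+1}}\ge c\,\mathfrak n\,\|\partial_1V(\tau_1)\|_2^{s+1}\|V(\tau_1)\|_2^{-s}.
\]
Let $\eps>0$. By \eqref{burgers}, choosing successively $\tau_1$, $\theta$ and $\delta$, we get a smooth solution with $z_0=0$, $t_1\le\eps$ and $\|v(t_1)\|_{B^{s+1}}\ge8\eps^{-2}\|v_0\|_{B^{s+1}}$. Moreover $\sup|U|$ and $\|v_0\|_{B^{s+1}}$ are as small as we wish.

Pick $n$ with $\eps/4\le\sqrt n\,\|v_0\|_{B^{s+1}}\le\eps/2$, and let $U^L=\sum_{i=1}^nU(t,x-iLe_1)$. As $L\to\infty$, the Besov norms of $U^L$ tend to $\sqrt n$ times those of $U$, and $\sup|U^L|\to\sup|U|$. Besides, $U^L$ solves the system up to a residual which tends to $0$ in $\cC([0,t_1];H^M)$.

Let $U'$ be the exact solution with datum $U^L(0)$, and $(\eta,\zeta)=U'-U^L$. As long as $\|(\eta,\zeta)\|_{H^M}$ is small, we have, up to the residual,
\begin{align*}
\|\pt\eta+A^\alpha(U')\pal\eta\|_{H^M}&\le C\bigl(\|\eta\|_{H^M}+\|\zeta\|_{H^{M+1}}\bigr),\\
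\|\pt\zeta-\dv(a(U')\n\zeta)\|_{H^{M-1}}&\le C\|(\eta,\zeta)\|_{H^M},
\end{align*}
with $C$ independent of $L$. The $H^M$ energy estimate shows that, for large $L$, $U'$ exists on $[0,t_1]$, and that $(\eta,\zeta)\to0$ in $H^M$. Then $\|U'(0)\|_{X^s}\le\eps$ and $\|U'(t_1)\|_{X^s}\ge1/\eps$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We shall use twice the system
\begin{equation}\label{toy}
\pt v=0,\qquad\pt z_1=\Delta z_1,\qquad\pt z_2=\Delta z_2+2|\n z_1|^2 .
\end{equation}
Here $z_2+z_1^2$ solves the heat equation. For the datum $(0,\phi,0)$ we thus have
\begin{equation}\label{explicit}
z_1=e^{t\Delta}\phi,\qquad z_2=e^{t\Delta}(\phi^2)-z_1^2 .
\end{equation}

\medbreak\noindent{\bf Item (1), case $s\le0$.} Take $\phi=b\cos(\lambda x_1)$ with $b$ real and $\widehat b\in\cC^\infty_c$. For large $\lambda$ we have $\|\phi\|_{B^s}\le C\lambda^s\|b\|_2$. For $t>0$, $z_2(t)$ converges weakly to $\frac12e^{t\Delta}(b^2)$ as $\lambda\to\infty$. So it is enough to find $b$ such that $\|b^2\|_{B^s}$ is large, while $b$ is small in $L^\infty$, and also in $L^2$ if $s=0$.

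Let $\chi\ne0$ be a real Schwartz function with spectrum in $B(0,1/4)$. If $s<0$, take $b=\eps\chi(x/L)$ with $L$ large. If $s=0$, consider the Riesz product of Salem and Zygmund
\[
\psi_n={\rm Im}\prod_{k=1}^n\Bigl(1+\frac i{\sqrt n}\cos(4^kx_1)\Bigr).
\]
It is bounded by $2$, and its Fourier coefficient of index $4^k$ is $1/(2\sqrt n)$ for $1\le k\le n$. The modes of $\chi^2\psi_n$ have disjoint spectra, so $\|\chi^2\psi_n\|_{B^0}\ge c\sqrt n$. The functions $b_\pm=\eps\chi(1\pm\psi_n)$ are $O(\eps)$ in $L^2\cap L^\infty$, and $b_+^2-b_-^2=4\eps^2\chi^2\psi_n$. For large $n$, one of them is suitable.

\medbreak\noindent{\bf Item (1), case $0<s<d/2-1$.} As in \cite{EM}, we use the unboundedness on $L^\infty$ of a multiplier of order zero. Consider
\[
\pt v=\partial_1z,\qquad\pt z-\Delta z=\partial_1v,\qquad z_0=0 .
\]
Then $\widehat v(t)=m(t,\xi)\widehat v_0$, where $m''+|\xi|^2m'+\xi_1^2m=0$, $m(0)=1$ and $m'(0)=0$. Hence $|m|\le1$, and $m(t,\lambda\xi)\to m_\infty(\xi)=\exp(-t\xi_1^2/|\xi|^2)$ as $\lambda\to\infty$.

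If there is no norm inflation, then by linearity $|v(t,0)|\le C\|v_0\|_{B^{s+1}\cap L^\infty}$ for some $t>0$. Take $v_0=\phi(\lambda\cdot)$ with $\phi$ in the Schwartz class. Its $B^{s+1}$ norm tends to $0$, so that $|\int m_\infty\widehat\phi\,|\le C\|\phi\|_\infty$. Thus $m_\infty$ is the Fourier transform of a finite measure. This is absurd, as $m_\infty$ has no limit at the origin.

\medbreak\noindent{\bf Item (2).} From now on, $\chi\in\cC_c^\infty$ is radial and equals $1$ near $0$. Consider \eqref{toy} on $\cU=\{z_2<1\}$. (In the unknown $-\log(1-z_2)$, this is a system of the same type whose phase space is all of $\R^3$.) The function $\phi=\sqrt{2d}\,\chi\,x_1/|x|$ belongs to $B^{d/2}_{2,\infty}\cap L^\infty\subset B^s$. By \eqref{explicit}, any solution satisfies $z_1(t,0)=0$ and $z_2(t,0)\to2$ as $t\to0$. It cannot take its values in $\cU$.

\medbreak\noindent{\bf Item (3).} Let $n_1=n_2=2$, $r(z)=(1,z_2)$, $l(z)=(1-z_1z_2,z_1)$ and $A={\rm Id}-r\otimes l$. Consider
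\[
\pt v+A(z)\partial_1v=0,\qquad\pt z=\Delta z .
\]
As $l\cdot r=1$, $A$ is a projector. It is symmetrized by $A^TA+({\rm Id}-A)^T({\rm Id}-A)$. For $\tau>0$, let $z_1+iz_2=\eps e^{(t+\tau)\Delta}(\chi|x|^{-i})$. This is a smooth solution, of size $O(\eps)$ in $B^s\cap L^\infty$ uniformly in $\tau$. At $x=0$, up to a function which is smooth at $t+\tau=0$, it equals
\[
\eps\,(4(t+\tau))^{-i/2}\,\Gamma\bigl(\tfrac{d-i}2\bigr)/\Gamma\bigl(\tfrac d2\bigr).
\]
Hence $\Theta(t,x)=-\int_0^tz_1\pt z_2\,dt'$ satisfies $\Theta(\eps,0)=c\eps^2\log(1/\tau)+O(1)$ as $\tau\to0$, with $c>0$.

Fix $\tau$ and $\alpha_0\in\cC_c^\infty$, and put $V=\alpha_0e^\Theta r(z)$. Since $l\cdot\pt r=z_1\pt z_2$, the vector $V'=(\pt+A\partial_1)V$ is orthogonal to $l$. That is, $AV'=V'$. Therefore $e^{i\lambda x_1}(V+i\lambda^{-1}V')$ solves the equation of $v$ up to $O(1/\lambda)$ in $L^2$. By the energy estimate, the solution with datum $V(0)\cos(\lambda x_1)$ equals $V\cos(\lambda x_1)+O(1/\lambda)$ in $L^2$. For large $\lambda$,
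\[
\|v(0)\|_{B^{s+1}\cap L^\infty}\le C\lambda^{s+1}\|\alpha_0\|_2,\qquad\|v(\eps)\|_{B^{s+1}}\ge c\lambda^{s+1}\|\alpha_0e^{\Theta(\eps)}\|_2 .
\]
The ratio is arbitrarily large if $\tau$ is small and $\alpha_0$ is concentrated near $0$. As the equation of $v$ is linear, norm inflation follows. \qed

\section{Application to the Navier-Stokes-Fourier-Maxwell system}\label{s:app}

A viscous fluid in $\R^3$ which conducts heat and electricity may be described by
\begin{equation}\label{nsfm}
\left\{\begin{aligned}
&\pt\varrho+\dv(\varrho u)=0,\\
&\varrho(\pt u+u\cdot\n u)-\dv\mathbb S+\n P=j\times B,\\
&\varrho e_\theta(\pt\theta+u\cdot\n\theta)+\theta P_\theta\dv u-\dv(k\n\theta)=\mathbb S:\n u+|j|^2/\sigma,\\
&\pt E-\curl B=-j,\qquad\pt B+\curl E=0,
\end{aligned}\right.
\end{equation}
where $\mathbb S=\mu(\n u+{}^t\n u)+\lambda\dv u\,{\rm Id}$ and $j=\sigma(E+u\times B)$. We allow $P,e,\mu,\lambda,k,\sigma$ to be any smooth functions of $\varrho,\theta>0$ such that $e_\theta$, $\mu$, $2\mu+\lambda$, $k$ and $\sigma$ are positive.

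Given $\bar\varrho,\bar\theta>0$, take $v=(\varrho-\bar\varrho,E,B)$ and $z=(u,\theta-\bar\theta)$. Then $A^\alpha$ is block diagonal, its blocks being $u^\alpha$ and a constant symmetric Maxwell matrix. So Assumptions {\bf B} and {\bf S} hold. These matrices do not commute, and Lagrangian coordinates do not remove the hyperbolic part. Theorem \ref{thm:main} gives the following statement.

\begin{theorem}
Let $s\ge1/2$. Assume that $(\varrho_0-\bar\varrho,E_0,B_0)\in B^{s+1}_{2,1}$, that $(u_0,\theta_0-\bar\theta)\in B^s_{2,1}$ is bounded and uniformly continuous, and that $\varrho_0$ and $\theta_0$ have positive lower bounds. Then, for some $T>0$, System \eqref{nsfm} has a unique solution in $E^s_T\cap\cC([0,T];L^\infty)$, and this solution depends continuously on the data.
\end{theorem}

Without the electromagnetic field, the same holds in any dimension in the range \eqref{range}, to be compared with $s\ge d/2$ in \cite[Theorem 4.1]{AD}. Small jumps of $u_0$ and $\theta_0$ are admissible as well, in the sense of Theorem \ref{thm:main}.

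\appendix

\section{Littlewood-Paley decomposition and Besov spaces}\label{a:LP}

We use a radial nonhomogeneous decomposition $(\Delta_j)_{j\ge-1}$ as in \cite[Chapter 2]{BCD}, and $\|f\|_{B^s}=\sum_j2^{js}\|\Delta_jf\|_2$. We recall from \cite[Lemma 2.97]{BCD} that
\begin{equation}\label{comm}
\|[\Delta_j,b]f\|_2\le C2^{-j}\|\n b\|_\infty\|f\|_2 .
\end{equation}

\begin{lemma}\label{l:sum}
Let $\sigma>0$, let $M>\sigma+1$ be an integer, and let $f=\sum_{k\ge-1}f_k$ with $\|\n^if_k(t)\|_2\le2^{ik}\beta_k(t)$ for $i=0$ and $i=M$. Then, uniformly in the weight,
\[
\|f\|_{\sigma,N}\le C\sum_k\omega_k2^{k\sigma}N(\beta_k).
\]
\end{lemma}

\begin{proof}
We have $\|\Delta_jf_k\|_2\le C\min(1,2^{M(k-j)})\beta_k$ and $\omega_j\le\max(1,2^{j-k})\,\omega_k$. It remains to sum two geometric series in $j$.
\end{proof}

\section{Some inequalities}

For a profile $U_*$, the classical G\r{a}rding inequality reads
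\begin{equation}\label{garding}
\int Z^{\alpha\beta}(U_*)\pbe f\cdot\pal f\ge c\|\n f\|_2^2-C_*\|f\|_2^2,
\end{equation}
where $c$ depends only on the ellipticity constant on $K_{3\rho}$. For constant coefficients one can take $C_*=0$.

\begin{lemma}\label{l:ode}
If $\varphi,\beta\ge0$ and $\varphi'+\lambda\varphi\le\beta$ on $[0,T]$ with $\lambda>0$, then
\[
\sup\varphi+\lambda N(\varphi)\le2\varphi(0)+5N(\beta).
\]
\end{lemma}

\begin{proof}
Clearly $\varphi\le\varphi(0)+N(\beta)$. Let $\beta^*(t)=\sup_{[t,T]}\beta$. Splitting Duhamel's integral at $t/2$ gives
\[
\varphi(t)\le e^{-\lambda t}\varphi(0)+e^{-\lambda t/2}N(\beta)+\lambda^{-1}\beta^*(t/2).
\]
The right-hand side is nonincreasing, so its integral bounds $N(\varphi)$.
\end{proof}

The last lemma adapts the linear estimate of \cite{KL}. The additional term $\Psi\Phi$ accounts for the unbounded gradient of the hyperbolic unknown.

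\begin{lemma}\label{l:carl}
Let $T\le1$, $m>2$ and $m\ge d$. Let $\dv(\bar a\n\cdot)$ be the Laplacian, or let $\bar a=a(\bar U)$ with $\bar U\in K_{3\rho}$. Let $w$ be given by Duhamel's formula for
\[
\pt w-\dv(\bar a\n w)=\dv F+f,\qquad|f|\le\Phi^2+\Psi\Phi,\qquad\Phi,\Psi\ge0 .
\]
Then $\sup_{[0,T]}\|w\|_\infty+\|\n w\|_\cX\le C\mathcal M$, where
\[
\mathcal M=\|w(0)\|_\infty+\|F\|_\cX+\|\Phi\|_\cX^2+\|\Psi\|_{L^\infty_T(L^m)}\|\Phi\|_\cX .
\]
\end{lemma}

\begin{proof}
Consider the rescaling $w\mapsto w(r^2t,x_0+rx)$ with $r\le\sqrt T$, under which $F,\Phi,\Psi$ acquire a factor $r$. It does not increase $\mathcal M$, because $m\ge d$ and $r\le1$. So we may take $T=1$, and it suffices to estimate $w$ and $\n w$ on the cylinders with $x=0$ and $r=1$. Since $m\ge2$, the $L^1$ norms of $F$ and $f$ on any set $(0,1)\times B(x,1)$ are at most $C\mathcal M$.

The fundamental solution is $\Gamma(t,x)=t^{-d/2}\Gamma_1(x/\sqrt t)$, with $\Gamma_1$ in a bounded set of the Schwartz class. Let $\Omega=(1/4,1)\times B(0,2)$ and $\Omega'=[1/2,1]\times B(0,1)$. If $(t,x)\in\Omega'$, $(t',x')\notin\Omega$ and $0\le t'<t$, then
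\[
|\n^k\Gamma(t-t',x-x')|\le C(1+|x'|)^{-d-2},\qquad k\le2 .
\]
So the datum and the sources outside $\Omega$ contribute at most $C\mathcal M$ to $|w|+|\n w|$ on $\Omega'$.

On $\Omega$ we have $F\in L^p$ and $f=f_1+f_2$, with $f_1\in L^{p/2}$ and $f_2\in L^p_t(L^q_x)$, where $1/q=1/p+1/m<1$. As $m\ge d$, $L^q$ embeds in $W^{-1,p}$. Hence $f_2=\dv F'+f_3$ with $F',f_3\in L^p$. All these norms are at most $C\mathcal M$. Because $p>d+2$, we have $\Gamma\in L^1\cap L^{(p/2)'}$ and $\n\Gamma\in L^1\cap L^{p'}$ on $(0,1)\times\R^d$. H\"older's inequality then bounds the contribution of $\Omega$ to $w$ in $L^\infty$. Its contribution to $\n w$ is bounded in $L^p$, by Young's inequality for $f_1$ and $f_3$, and by maximal $L^p$ regularity for $F$ and $F'$.

By scaling we now know that $|w|\le C\mathcal M$ at all times. Let $\chi\in\cC_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. After mollifying in $x$, test the equation with $\chi^2S(\bar U)w$, or with $\chi^2w$ for the Laplacian. Applying \eqref{garding} to $\chi w$ gives
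\[
\int_0^1\|\n(\chi w)\|_2^2\,dt\le C\mathcal M^2+C\int_0^1\!\!\int_{B(0,2)}\bigl(|F|^2+\mathcal M|f|\bigr)\le C\mathcal M^2 .
\]
This is the remaining bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J.-P. Adogbo. Global existence for viscous systems of conservation laws in $L^p$ framework. arXiv:2610.03011, 2026.

\bibitem{AD} J.-P. Adogbo and R. Danchin. Local well-posedness in the critical regularity setting for hyperbolic systems with partial diffusion. arXiv:2409.04791, 2024.

\bibitem{AD2} J.-P. Adogbo and R. Danchin. Global existence for multi-dimensional partially diffusive systems. arXiv:2501.01839, 2025.

\bibitem{AB} P. Auscher and S. Bechtel. Existence and uniqueness of weak solutions to quasilinear PDEs with critical data. arXiv:2605.00439, 2026.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Grundlehren Math. Wiss. 343, Springer, 2011.

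\bibitem{CD} N. Chikami and R. Danchin. On the well-posedness of the full compressible Navier-Stokes system in critical Besov spaces. \emph{J. Differential Equations}, 258:3435--3467, 2015.

\bibitem{D} R. Danchin. Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density. \emph{Comm. Partial Differential Equations}, 32:1373--1397, 2007.

\bibitem{EM} T. Elgindi and N. Masmoudi. $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics. \emph{Arch. Ration. Mech. Anal.}, 235:1979--2025, 2020.

\bibitem{FM} F. Fanelli and M. E. Mart\'inez-Martini. Local well-posedness for viscous heat-conducting fluids with discontinuous densities. arXiv:2611.11661, 2026.

\bibitem{GM} I. Gallagher and A. Moussa. The Cauchy problem for quasi-linear parabolic systems revisited. arXiv:2407.08226, 2024.

\bibitem{K} S. Kawashima. \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}. PhD thesis, Kyoto University, 1983.

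\bibitem{KL} H. Koch and T. Lamm. Geometric flows with rough initial data. \emph{Asian J. Math.}, 16:209--235, 2012.

\bibitem{KL2} H. Koch and T. Lamm. Parabolic equations with rough data. arXiv:1310.3658, 2013.

\bibitem{KT} H. Koch and D. Tataru. Well-posedness for the Navier-Stokes equations. \emph{Adv. Math.}, 157:22--35, 2001.

\bibitem{L} H. Lindblad. Counterexamples to local existence for quasilinear wave equations. \emph{Math. Res. Lett.}, 5:605--622, 1998.

\bibitem{S} D. Serre. Local existence for viscous system of conservation laws: $H^s$-data with $s>1+d/2$. \emph{Contemp. Math.}, 526:339--358, 2010.

\end{thebibliography}
\end{document}
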